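\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\At}{\mathit{At}}
\newcommand{\size}{\mathit{size}}
\newcommand{\IN}{\mathit{IN}}
\newcommand{\wfs}{\mathit{wfs}}
\newcommand{\unf}{\mathit{unfounded}}
\newcommand{\n}{\mathbf{not}}
\newcommand{\LP}{\mathcal{LP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{On computing the well-founded semantics\\ in quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The well-founded semantics of a finite propositional logic program $P$ can
be found in $O(|\At(P)|\times\size(P))$ steps by the alternating-fixpoint
method. Lonc and Truszczy\'nski lowered the bound to
$O(|\At(P)|^2+\size(P))$ for programs with at most one positive atom in
each body. Their algorithm interleaves many top-down searches and contracts
the cycles that these searches discover. We give a short, self-contained
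proof of their theorem in which false atoms are found by ordinary graph
reachability. Adapting a technique of Chatterjee and Henzinger, we treat
atoms with many distinct positive bodies as facts, and double the threshold
until some atom is unreachable. The same argument gives the bound
$O(|\At(P)|^{r+1}+\size(P))$ for programs with at most $r$ positive atoms
in each body, for every fixed $r$.
\end{abstract}

\section{Introduction}

The well-founded semantics \cite{vrs91} classifies each atom of a logic
program with negation as true, false or undefined. Let $P$ be a finite
propositional program with $n$ atoms, $|P|$ rules and $\size(P)$
occurrences of atoms. The alternating-fixpoint algorithm of Van Gelder
\cite{vg89} classifies the atoms of $P$ in time $O(n\times\size(P))$. The
expensive part is the search for false atoms. It may have to be repeated
about $n$ times, and each time it reads the whole program.

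Better bounds are known when positive bodies are short. Let $\LP_r$ be the
class of programs with at most $r$ positive atoms, and any number of
negated atoms, in each body. Berman, Schlipf and Franco \cite{bsf95}
obtained the bounds $O(n^{3/2}|P|^{1/2}+\size(P))$ for $\LP_1$ and
$O(n^{4/3}|P|^{2/3}+\size(P))$ for $\LP_2$. Lonc and Truszczy\'nski
\cite{lt01} then proved that $O(n^2+\size(P))$ steps suffice for $\LP_1$.
They observed that an iteration need not find all available false atoms.
Any nonempty set $U$ of them will do, provided that it is found in time
$O(n|U|)$. To achieve this, they start a top-down search from every atom.
Their procedure maintains a partition of the atoms into strongly connected
sets and a graph on these sets. It contracts the cycles of this graph,
schedules the searches by the sizes of the sets, and resumes each
interrupted scan of the rules where it stopped. We know of no other
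published proof of their theorem.

In this paper we keep the plan of \cite{lt01} but dispense with that
procedure and its invariants. We rely on one observation: if no edge enters
a set of $k$ vertices from outside, then all its vertices have in-degree at
most $k$. Thus, when looking for such a set, we may regard every vertex of
larger in-degree as reachable. This leaves at most $kn$ edges, and a single
graph search suffices. We try $k=1,2,4,\ldots$ in turn, and each search
starts from scratch.

The degree threshold, its doubling, and the charging of the work to the
removed vertices are not new. Chatterjee and Henzinger \cite{ch14},
building on Henzinger, King and Warnow \cite{hkw99}, used them in quadratic
algorithms for B\"uchi games and for maximal end components. With the edges
reversed, our search is essentially the one they use for end components.
The bounds of \cite{ch14} do not directly give the bound of \cite{lt01},
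since the natural translation of a program into a game has a vertex for
each rule. Our contribution is to apply the threshold to the distinct
positive bodies of an atom, and to derive from it a short proof of the
whole theorem. No result of \cite{lt01} or \cite{ch14} is assumed.

Since the proof makes no use of cycles, it also applies to $\LP_r$ for each
fixed $r$, where it gives the bound $O(n^{r+1}+\size(P))$. For $r=2$ this
is linear whenever $|P|\geq n^3$. The bound of \cite{bsf95} guarantees
linear time for $|P|\geq n^4$.

Section \ref{prel} fixes the notation. Section \ref{algs} reduces the
problem to finding nonempty unfounded sets. Section \ref{proc} shows how to
find them and derives the time bounds. Section \ref{conc} contains closing
remarks.

\section{Preliminaries}
\label{prel}

A program $P$ is a finite set of rules of the form
\[
a\leftarrow b_1,\ldots,b_p,\n(c_1),\ldots,\n(c_q).
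\]
We call $a$ the \emph{head} of the rule, the $b_i$ its \emph{positive
atoms}, and the $c_j$ its \emph{negated atoms}. The set of atoms of $P$ is
$\At(P)$, and $\overline{M}$ stands for $\At(P)\setminus M$. We put
$n=|\At(P)|$ and assume that $n\geq 1$. Atoms are represented by the
numbers $1,\ldots,n$, and time is measured on a random-access machine.

For $M\subseteq\At(P)$, delete from $P$ every rule with a negated atom in
$M$, and erase the negative literals of the other rules. The least model of
the resulting Horn program is denoted by $GL(M)$ \cite{gl88}. The operator
$GL$ reverses inclusions, so $GL^2=GL\circ GL$ preserves them. As in
\cite{vg89,lt01}, the set $T_\wfs$ of atoms true in the well-founded
semantics is the least fixpoint of $GL^2$, and the set $F_\wfs$ of false
atoms is the complement of $GL(T_\wfs)$. Thus,
\[
GL(T_\wfs)=\overline{F_\wfs}
\qquad\mbox{and}\qquad
GL(\overline{F_\wfs})=T_\wfs .
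\]
Since $T_\wfs$ is reached by iterating $GL^2$ from $\emptyset$, it is
contained in every set $M$ with $GL^2(M)\subseteq M$.

\section{Algorithm}
\label{algs}

In this section $P$ is an arbitrary program. The material is essentially
known \cite{vrs91,dg84,lt01}; we give direct proofs of what we need.

We maintain a growing set $F$ of atoms, together with the set
$T=GL(\overline{F})$, which therefore grows as well. A rule is \emph{live}
if it has no positive atom in $F$ and no negated atom in $T$. Following
\cite{vrs91}, we call a set $U\subseteq\overline{F}$ \emph{unfounded} if
every live rule with head in $U$ has a positive atom in $U$.

Suppose that we have a procedure $\unf$ which returns a nonempty unfounded
set if there is one, and returns $\emptyset$ otherwise. We use it as
follows.

\begin{tabbing}
\qquad\=\qquad\=\kill
\textbf{Algorithm 1}\\
1\>$F:=\emptyset$;\\
2\>\textbf{repeat}\\
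3\>\>update $T=GL(\overline{F})$ and the set of live rules;\\
4\>\>$U:=\unf$;\\
5\>\>$F:=F\cup U$;\\
6\>\textbf{until} $U=\emptyset$;\\
7\>\textbf{return} $T$ and $F$.
\end{tabbing}

The sets found in line 4 are pairwise disjoint, so the algorithm stops.

\begin{theorem}\label{correct}
Algorithm 1 returns $T=T_\wfs$ and $F=F_\wfs$.
\end{theorem}
Proof: We first show that $F\subseteq F_\wfs$ throughout. This is true
initially. Suppose that it holds in line 4. Then
$T=GL(\overline{F})\subseteq GL(\overline{F_\wfs})=T_\wfs$. Derive the
atoms of $GL(T_\wfs)=\overline{F_\wfs}$ bottom-up, one at a time. A rule
used in this derivation has no positive atom in $F_\wfs$ and no negated
atom in $T_\wfs$, so it is live. As $U$ is unfounded, no atom can be the
first element of $U$ to be derived. Hence $U\subseteq F_\wfs$, and line 5
preserves the inclusion.

Now consider the final sets $F\subseteq F_\wfs$ and $T\subseteq T_\wfs$,
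and let $V=\overline{F}\setminus GL(T)$. A live rule with no positive atom
in $V$ has all its positive atoms in $GL(T)$, and so its head is in
$GL(T)$ too. Thus $V$ is unfounded. Since the algorithm has stopped,
$V=\emptyset$, that is, $\overline{F}\subseteq GL(T)$. Applying $GL$ gives
$GL^2(T)\subseteq T$, and hence $T=T_\wfs$. Finally,
$\overline{F}\subseteq GL(T_\wfs)=\overline{F_\wfs}$ gives $F=F_\wfs$.
\hfill$\Box$

\begin{lemma}\label{update}
Apart from line 4, Algorithm 1 can be executed in total time
$O(\size(P))$.
\end{lemma}
Proof: We use the counters of Dowling and Gallier \cite{dg84}. Call a body
literal $b$ \emph{satisfied} if $b\in T$, and a body literal $\n(c)$
\emph{satisfied} if $c\in F$. By definition, $GL(\overline{F})$ is the
least set $T$ that contains the head of every rule whose body literals are
all satisfied.

Start with $T=F=\emptyset$ and all rules marked live. For each rule, store
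the number of its body literals not yet satisfied. Whenever this counter is
zero, initially or later, add the head to $T$ unless it is already there.
An atom that enters $T$ or $F$ is put in a queue, and when it leaves the
queue we visit its occurrences in bodies. If an occurrence has become
satisfied, we decrement the counter of its rule. Otherwise it is a positive
occurrence of an atom of $F$ or a negated occurrence of an atom of $T$, and
we mark its rule as not live.

Line 3 consists of emptying the queue. Only atoms of the growing set
$GL(\overline{F})$ ever enter $T$, and when the queue is empty $T$ has the
closure property above. Hence $T$ and the marks are then correct. Each atom
enters each of $T$ and $F$ at most once, so the total time is
$O(\size(P))$. \hfill$\Box$

\section{Procedure \textit{unfounded}}
\label{proc}

Let $P\in\LP_1$ and let $s$ be a new symbol. As in \cite{lt01}, the
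\emph{tail} of a rule is its positive atom, or $s$ if it has none. Let
$\IN(a)$ be the \emph{set} of tails of the live rules with head $a$. Then
$\IN(a)\subseteq\overline{F}\cup\{s\}$, and a set
$U\subseteq\overline{F}$ is unfounded exactly when
\begin{equation}\label{closed}
\IN(a)\subseteq U\quad\mbox{for every } a\in U.
\end{equation}

We store $\IN(a)$ as a doubly linked list without repetitions, together
with its length. For every pair $(b,a)$, a table holds the number of live
rules with tail $b$ and head $a$, and a pointer to the position of $b$ in
$\IN(a)$, if any. When a rule ceases to be live we decrement its entry, and
if the entry becomes zero we unlink $b$ from $\IN(a)$. This takes constant
time and happens at most once for each rule. Thus, building the lists and
maintaining them during the whole of Algorithm 1 takes $O(n^2+\size(P))$
steps.

By (\ref{closed}), an atom with a long list cannot belong to a small
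unfounded set. When looking for small unfounded sets, we may therefore
treat such an atom as a fact. For $k\geq 1$, let $G_k$ be the directed
graph on $\overline{F}\cup\{s\}$ with the following edges, for each
$a\in\overline{F}$:
\begin{itemize}
\item the edges $(b,a)$ for all $b\in\IN(a)$, if $|\IN(a)|\leq k$;
\item the single edge $(s,a)$, if $|\IN(a)|>k$.
\end{itemize}
Let $U_k$ be the set of vertices of $G_k$ that are not reachable from $s$.
The graph has at most $kn$ edges, and it is built without reading any list
longer than $k$. So a breadth-first search finds $U_k$ in $O(kn)$ steps.
Here is the entire procedure.

\begin{tabbing}
\qquad\=\qquad\=\kill
\textbf{procedure} $\unf$\\
1\>$k:=1$;\\
2\>\textbf{while} $U_k=\emptyset$ \textbf{and} $k<n$ \textbf{do} $k:=2k$;\\
3\>\textbf{return} $U_k$.
\end{tabbing}

As an example, take the program
\[
a\leftarrow b\qquad a\leftarrow c\qquad b\leftarrow a\qquad c\leftarrow a
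\]
\[
d\leftarrow\n(a)\qquad e\leftarrow\n(d)\qquad e\leftarrow e.
\]
At first $T=F=\emptyset$ and all rules are live. The lists
$\IN(a)=\{b,c\}$ and $\IN(e)=\{s,e\}$ are too long for $k=1$, so $G_1$ has
the edges $(s,a)$ and $(s,e)$, and $U_1=\emptyset$. In $G_2$ all lists are
used, and the procedure returns $U_2=\{a,b,c\}$. Now $d$ enters $T$ and
$\IN(e)$ shrinks to $\{e\}$. The second call returns $U_1=\{e\}$ and the
third returns $\emptyset$. The result is $T=\{d\}$ and $F=\{a,b,c,e\}$.

Both the correctness and the speed of the procedure follow from the next
lemma.

\begin{lemma}\label{key}
The set $U_k$ is unfounded, and it contains every unfounded set with at
most $k$ elements.
\end{lemma}
Proof: Let $a\in U_k$. Then $(s,a)$ is not an edge of $G_k$, so $(b,a)$ is
an edge for every $b\in\IN(a)$. Since $a$ is unreachable, so is every such
$b$. Thus $U_k$ satisfies (\ref{closed}).

Let $U$ be unfounded and $|U|\leq k$. For each $a\in U$ we have
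$\IN(a)\subseteq U$, and hence $|\IN(a)|\leq k$. So no edge of $G_k$ enters
$U$ from outside. As $s\notin U$, it follows that $U\subseteq U_k$.
\hfill$\Box$

\begin{lemma}\label{time}
If a nonempty unfounded set exists, the procedure $\unf$ returns such a set
$U$ in time $O(n|U|)$. Otherwise it returns $\emptyset$ in time $O(n^2)$.
\end{lemma}
Proof: Let $k$ be the final threshold. The procedure takes
$O(n(1+2+4+\cdots+k))=O(kn)$ steps, and by Lemma \ref{key} its output
$U=U_k$ is unfounded.

If $U=\emptyset$, then $n\leq k<2n$. By Lemma \ref{key}, every unfounded
set is then empty.

If $U\neq\emptyset$, then $k=1$ or $U_{k/2}=\emptyset$. In the second case
$U\not\subseteq U_{k/2}$, so $|U|>k/2$ by Lemma \ref{key}. In both cases
$k<2|U|$. \hfill$\Box$

\medskip
We have arrived at the main result of \cite{lt01}.

\begin{theorem}\label{main}
The well-founded semantics of a program $P\in\LP_1$ can be computed in time
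$O(|\At(P)|^2+\size(P))$.
\end{theorem}
Proof: Run Algorithm 1 with the procedure above. The output is correct by
Theorem \ref{correct} and Lemma \ref{time}. The nonempty sets found in line
4 are disjoint, so their sizes add up to at most $n$. By Lemma \ref{time},
they are found in total time $O(n^2)$. The one call that returns
$\emptyset$ also takes $O(n^2)$ steps. All other work, including the
maintenance of the lists, takes $O(n^2+\size(P))$ steps by Lemma
\ref{update} and the beginning of this section. \hfill$\Box$

\medskip
To allow longer positive bodies, it is enough to raise the threshold and to
replace reachability by derivability.

\begin{theorem}\label{general}
For each fixed $r\geq 1$, the well-founded semantics of a program
$P\in\LP_r$ can be computed in time $O(|\At(P)|^{r+1}+\size(P))$.
\end{theorem}
Proof: Call the set of positive atoms of a rule its \emph{positive body}.
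Let $\IN(a)$ now be the set of positive bodies of the live rules with head
$a$. We maintain these lists as before, indexing the table by the head and
by the sorted positive body, padded with $s$ to length $r$. The table has
$n(n+1)^r$ entries, so this takes $O(n^{r+1}+\size(P))$ steps in all.

Define a Horn program $Q_k$ as follows. For each $a\in\overline{F}$ with
$|\IN(a)|\leq kn^{r-1}$, it has the rules $a\leftarrow B$ for all
$B\in\IN(a)$. Every other atom of $\overline{F}$ is a fact of $Q_k$. Let
$U_k$ be the set of atoms of $\overline{F}$ that are not derivable from
$Q_k$. The size of $Q_k$ is $O(kn^r)$, so the counter method of Lemma
\ref{update} finds $U_k$ in $O(kn^r)$ steps.

Lemma \ref{key} holds for these sets. Indeed, an atom $a\in U_k$ is not a
fact of $Q_k$, so $a\leftarrow B$ is in $Q_k$ for every $B\in\IN(a)$. Each
such $B$ is a subset of $\overline{F}$ and must contain an underivable
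atom. Hence $B$ meets $U_k$, and $U_k$ is unfounded. Next, let $U$ be
unfounded, $|U|\leq k$ and $a\in U$. Every $B\in\IN(a)$ can be written as
$\{b_1,\ldots,b_r\}$ with $b_1\in U$ and with repetitions allowed. Thus
$|\IN(a)|\leq kn^{r-1}$, and so every rule of $Q_k$ with head $a$ has a
body atom in $U$. No atom can then be the first element of $U$ to be
derived, which means that $U\subseteq U_k$.

The proof of Lemma \ref{time} now applies with the cost $O(kn^r)$ in place
of $O(kn)$. A call returning $U\neq\emptyset$ takes $O(n^r|U|)$ steps, and
the last call takes $O(n^{r+1})$ steps. The returned sets are disjoint, so
all calls together take $O(n^{r+1})$ steps. Theorem \ref{correct} and Lemma
\ref{update}, which hold for all programs, complete the proof.
\hfill$\Box$

\section{Conclusions}
\label{conc}

The quadratic bound for $\LP_1$ rests on a counting fact: an atom in an
unfounded set of size $k$ has at most $k$ distinct tails. Combined with the
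doubling threshold of Chatterjee and Henzinger, this fact lets a plain
bottom-up search find false atoms at a cost of $O(n)$ each. No coordination
of searches and no contraction of cycles is needed.

Lonc and Truszczy\'nski asked whether their top-down method extends to a
substantially larger class of programs with a simple syntactic definition.
Theorem \ref{general} shows that the bottom-up method does extend, to every
class $\LP_r$, with an exponent that grows with $r$. It gives no
improvement over the alternating-fixpoint algorithm when
$\size(P)=O(n^r)$, or when positive bodies may be arbitrarily long. In
particular, it does not give a linear-time algorithm for all of $\LP_1$.

\end{document}
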